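\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\newcommand{\boA}{\mathcal{A}}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\boI}{\mathcal{I}}
\newcommand{\boR}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sg}{\langle}
\newcommand{\sd}{\rangle}
\DeclareMathOperator{\hair}{Hair}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Integrality and image of the 2-loop part of the Kontsevich integral
\footnote{\emph{keywords}: Kontsevich integral, 2-loop polynomial, claspers, Casson invariant.
\emph{2020 Mathematics Subject Classification:} 57K16.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
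\maketitle

\begin{abstract}
We compute the 2-loop part of the rational Kontsevich integral of a knot in an integer homology sphere modulo integer diagrams. The answer is an explicit expression in the Alexander polynomial modulo 4 and the Casson invariant modulo 2. It contains Rozansky's integrality conjecture, and its extension to homology spheres proposed by March\'e. We prove a converse, which describes all the rational functions that occur as 2-loop parts. As an application, we compute modulo $2r$ the Casson invariant of an $r$-fold cyclic branched covering which is a homology sphere.
\end{abstract}

\section{Introduction}

Let $K$ be a knot in an integer homology sphere $M$. Let $\Delta$ be its Alexander polynomial, normalized by $\Delta(t^{-1})=\Delta(t)$ and $\Delta(1)=1$, and let $\lambda(M)$ be the Casson invariant. The 2-loop part $z_2(M,K)$ of the rational Kontsevich integral \cite{GK1} lies in the space $\boA_2^\Delta$ of connected 2-loop graphs with edges colored by fractions $P/\Delta$, $P\in\Q[t^{\pm1}]$. The graphs whose numerators are all in $\Z[t^{\pm1}]$ span a lattice $\boI_2^\Delta$. Symmetrizing $z_2$ and clearing denominators gives the 2-loop polynomial $\Theta(M,K)$ (see section 2).

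Rozansky conjectured in \cite{Ro2} that $\Theta(S^3,K)$ has integer coefficients. March\'e \cite{Ma} proposed the variant $z_2(M,K)\in\frac12\boI_2^\Delta$ for all $M$. Using a surgery formula for one clasper, he showed that $z_2\bmod\frac12\boI_2^\Delta$ is an invariant of $S$-equivalence and that $z_2(M,K)\in\frac1{12}\boI_2^\Delta$, and he asked for a simple formula for this invariant.

We give a formula for the finer invariant $z_2\bmod\boI_2^\Delta$. Write $\theta(f_1,f_2,f_3)$ for the theta graph whose edges, all oriented in the same way, are colored by $f_1,f_2,f_3$. Put
$$\theta_0=\theta(1,1,1),\qquad \sg a,b,c\sd=\theta\Big(\frac{t^a}{\Delta},\frac{t^b}{\Delta},\frac{t^c}{\Delta}\Big).$$
As $\Delta(t)\Delta(-t)$ is an even function congruent to $\Delta(t^2)$ modulo 2, we can define a symmetric integer polynomial $e(u)=\sum_{n\in\Z}e_nu^n$ and an element $\varepsilon_\Delta$ by
$$\Delta(t)\Delta(-t)-\Delta(t^2)=2e(t^2),\qquad
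\varepsilon_\Delta=\frac12\sum_{n\ge1}e_n\big(\sg n,-n,0\sd+\sg 2n,0,0\sd\big).$$

\begin{thm}\label{main}
For every knot $K$ in an integer homology sphere $M$,
$$z_2(M,K)\equiv\frac{\lambda(M)}2\,\theta_0+\varepsilon_\Delta \pmod{\boI_2^\Delta}.$$
In particular $\Theta(M,K)$ has integer coefficients and $z_2(M,K)\in\frac12\boI_2^\Delta$.
\end{thm}

For the trefoil, $e(u)=-u-u^{-1}$ and $\varepsilon_\Delta\notin\boI_2^\Delta$, so the factor $\frac12$ is needed. The congruence itself is optimal in the following sense.

\begin{thm}\label{converse}
Let $M$ be an integer homology sphere, and let $\Delta\in\Z[t^{\pm1}]$ be symmetric with $\Delta(1)=1$. Suppose that $x\in\boA_2^\Delta$ satisfies
$$x\equiv\frac{\lambda(M)}2\theta_0+\varepsilon_\Delta\pmod{\boI_2^\Delta}\qquad\text{and}\qquad x|_{t=1}=\frac{\lambda(M)}2\theta_0 .$$
Then $x=z_2(M,K)$ for a knot $K\subset M$ whose Alexander polynomial is a power of $\Delta$.
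\end{thm}

Together, the two theorems determine the set of all 2-loop parts of knots in $M$. In section 5 we deduce that the Casson invariant of an $r$-fold cyclic branched covering which is a homology sphere is determined modulo $2r$ by $\lambda(M)$, the signatures and $\Delta$. March\'e had obtained a congruence modulo $r$ under the assumption of Rozansky's conjecture.

Several related results are known. Ohtsuki checked Rozansky's conjecture for torus knots \cite{Oh1}, and expressed $\Theta$ in terms of a spine of a Seifert surface \cite{Oh2}. The image of the 2-loop part for $\Delta=1$ is described by Garoufalidis and Teichner in \cite{GT}, and our proof of theorem \ref{converse} extends the realization by claspers used there and in \cite{GK1}. Bar-Natan and van der Veen \cite{BV} constructed an integer polynomial which they conjecture to be the 2-loop polynomial.

Our proof of theorem \ref{main} reads $\Theta$ in the colored $\fsl_3$ invariant, as Rozansky did to compute his tables. The integrality of the large color expansion which we use is not new. It is due to Rozansky \cite{Ro1} for $\fsl_2$, and to Fang and Zhou \cite{FZ}, building on \cite{BG}, for $\fsl_n$. For $M=S^3$, the bare integrality of $\Theta$ can also be obtained by combining \cite{FZ} with proposition \ref{expansion} below. The class modulo $\boI_2^\Delta$ requires more, namely the parity of the coefficients of $\Theta$ on the two kinds of symmetry axes of the hexagonal lattice. We find the first from the value of the $\fsl_2$ series at $q=-1$, and the second from the symmetry of the Dynkin diagram of $\fsl_3$. Both come from one trace formula, which we prove in section 3. We do not use the surgery formula of \cite{Ma}.

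\section{General facts about the 2-loop part}

\subsection{The 2-loop polynomial}

The group $G=S_3\times\Z/2$ acts on $R=\Z[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]/(t_1t_2t_3-1)$ by permuting the variables and by inverting all of them. For $x=\theta(f_1,f_2,f_3)$ we set
$$\vartheta_x=\sum_{g\in G}g\big(f_1(t_1)f_2(t_2)f_3(t_3)\big),\qquad \Theta_x=\Delta(t_1)\Delta(t_2)\Delta(t_3)\,\vartheta_x .$$
By \cite[Proposition 2.2]{Ma}, $x\mapsto\Theta_x$ is an isomorphism from $\boA_2^\Delta$ to $(R\otimes\Q)^G$, and the map $\hair$, which substitutes an exponential of legs for $t$, is injective on $\boA_2^\Delta$. The reduction of dumbbell graphs to theta graphs in that proof introduces no denominator. Hence $\boI_2^\Delta$ is spanned by the $\sg a,b,c\sd$.

Elements with different denominators are compared through the rational function $\vartheta_x$. For $x=z_2(M,K)$ we write $\vartheta(M,K)$ and $\Theta(M,K)$.

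\begin{lem}\label{walls}
Let $f\in R^G$. Let $b_0$ be its constant term, and for $n\ge1$ let $b_n$ and $b'_n$ be the coefficients of $t_1^nt_2^{-n}$ and of $t_1^n$. Then
\begin{align*}
f(t,t^{-1},1)&\equiv b_0+\sum_{n\ge1}b_n(t^{2n}+t^{-2n})\pmod 2,\\
f(t,t,t^{-2})&\equiv b_0+\sum_{n\ge1}b'_n(t^{2n}+t^{-2n})\pmod 2,\\
f(1,1,1)&\equiv b_0+6\sum_{n\ge1}(b_n+b'_n)\pmod{12}.
\end{align*}
Moreover, $f=\Theta_x$ for some $x\in\boI_2^\Delta$ if and only if the three left hand sides vanish modulo $2$, $2$ and $12$ respectively.
\end{lem}

\begin{proof}
The group $G$ acts on the lattice of monomials as the dihedral group of order 12. The orbits are $\{1\}$, the orbits of $t_1^nt_2^{-n}$ and of $t_1^n$ for $n\ge1$, which have 6 elements, and free orbits. This gives the third congruence.

The reflection $(t_1,t_2,t_3)\mapsto(t_2^{-1},t_1^{-1},t_3^{-1})$ fixes the point $(t,t^{-1},1)$. When we evaluate $f$ there modulo 2, the monomials exchanged by the reflection cancel, and only the powers of $t_1t_2^{-1}$ remain. This is the first congruence. The second follows in the same way from the exchange of $t_1$ and $t_2$, whose fixed monomials are the powers of $t_3$.

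Finally, $\Theta_{\sg a,b,c\sd}$ is the sum of the orbit of $t_1^at_2^bt_3^c$, multiplied by the order of the stabilizer. So $f$ comes from $\boI_2^\Delta$ exactly when $12$ divides $b_0$ and all the $b_n,b_n'$ are even.
\end{proof}

\subsection{Reduction to the sphere}

We use the following properties of $z_2$, from \cite{GK1,GR}.

\begin{itemize}
\item[(Z1)] For a zero-framed knot in $S^3$, the Kontsevich integral, written with open diagrams, is
$$\Omega\sqcup\exp(\omega_\Delta)\sqcup\big(1+\hair z_2+\cdots\big).$$
Here $\Omega$ is the exponential of wheels which is the value of the unknot, $\omega_\Delta$ is the circle colored by $-\frac12\log\Delta$, and the omitted diagrams have Euler characteristic at most $-2$.

\item[(Z2)] The function $\vartheta$ is additive under connected sum of pairs and changes sign with the orientation of $M$. We have $z_2(M,K)|_{t=1}=\frac{\lambda(M)}2\theta_0$, that is, $\vartheta(M,K)(1,1,1)=6\lambda(M)$. For the unknot, $z_2=\frac{\lambda(M)}2\theta_0$.

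\item[(Z3)] A clasper in $M\setminus K$ is called null if its leaves are homologous to 0 there. Surgery on it preserves $\Delta$. For disjoint null $Y$-graphs $\Gamma_1,\dots,\Gamma_n$, consider the alternating sum of $z_2$ over the surgeries on all subfamilies. This sum vanishes for $n=3$. For $n=2$ it is, up to sign, the complete contraction of $\Gamma_1\cup\Gamma_2$. This is the sum, over the pairings of the six leaves, of the graphs obtained by gluing paired leaves and coloring each edge by their equivariant linking number.
\end{itemize}

We also use a theorem of Habiro \cite{Ha} (see also \cite[Theorem A]{MM}): two integer homology spheres with the same Casson invariant are related by a sequence of surgeries on connected tree claspers with three trivalent vertices.

\begin{lem}\label{sphere}
For every pair $(M,K)$ there is a knot $K'\subset S^3$ with the same Alexander polynomial such that
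$z_2(S^3,K')=z_2(M,K)-\frac{\lambda(M)}2\theta_0$.
\end{lem}

\begin{proof}
Taking a connected sum with $-M$ away from $K$ and using (Z2), we may assume $\lambda(M)=0$. Then Habiro's theorem gives a sequence of surgeries from $M$ to $S^3$.

Consider one of these claspers. Both the clasper and a Seifert surface of the knot are thin neighborhoods of graphs, so we can make them disjoint by an isotopy of the clasper. It is then null. Cutting its two inner edges by Hopf links of leaves turns it into three null $Y$-graphs. Surgery on a proper subfamily does not change the pair, since we can discard one after the other the $Y$-graphs having a trivial leaf. By (Z3), surgery on the clasper changes neither $\Delta$ nor $z_2$.
\end{proof}

\subsection{The weight systems of $\fsl_2$ and $\fsl_3$}

Until the end of section 3, $K$ is a zero-framed knot in $S^3$ and $\vartheta=\vartheta(S^3,K)$. Let $\g=\fsl_N$ with $N=2$ or $3$, equipped with the trace form. Let $\alpha_i$ be the simple roots and $\rho$ the half sum of the positive roots. Put $v=\exp(h/2)$ and $q=v^2$.

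For a dominant weight $\Lambda$, let $J_N(\Lambda)$ be the quantum invariant of $K$ colored by the irreducible module $V_\Lambda$, divided by that of the unknot. It is obtained from the Kontsevich integral by applying the weight system of $(\g,V_\Lambda)$, with a factor $h^d$ in degree $d$ \cite[Theorem 10]{LM}. The next statement is essentially the computation of \cite{Ro2}. We give the proof because the exact coefficients matter.

\begin{prop}\label{expansion}
There are unique series $J_2(q,t)\in\Q[[q-1,t-1]]$ and $J_3(q,t_1,t_2)\in\Q[[q-1,t_1-1,t_2-1]]$ which give $J_N(\Lambda)$ when $t_i=q^{(\Lambda+\rho,\alpha_i)}$, where $t=t_1$ for $N=2$. Modulo $(q-1)^2$, and with $t_3=(t_1t_2)^{-1}$,
\begin{align*}
J_2&\equiv\frac{1\pm(q-1)\,\vartheta(t,t^{-1},1)}{\Delta(t)},\\
J_3&\equiv\frac{1\pm(q-1)\big(\vartheta(t_1,t_2,t_3)+\sum_{i=1}^3\vartheta(t_i,t_i^{-1},1)\big)}{\Delta(t_1)\Delta(t_2)\Delta(t_3)}.
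\end{align*}
\end{prop}

\begin{proof}
After the substitution, the coefficient of each power of $h$ is a polynomial in $\Lambda$, which is determined by its values on dominant weights. This gives uniqueness.

An open diagram with $l$ legs and Euler characteristic $\chi$ has degree $l-\chi$. Its weight is thus a function of $\xi\in\g^*\simeq\g$ of the form $h^{-\chi}P(h\xi)$, with $P$ an invariant polynomial. By Duflo's theorem, the symmetrization of an invariant polynomial $f$ acts on $V_\Lambda$ by $(Df)(\Lambda+\rho)$. Here $D$ is $1$ plus constant coefficient differential operators of order at least 2. In the variable $x=h\xi$ we have $D\equiv1\bmod h^2$. So (Z1) shows that $J_N(\Lambda)$ is a series in $h$ and $x=h(\Lambda+\rho)$. Modulo $h^2$, it is the weight of $\exp(\omega_\Delta)\sqcup(1+\hair z_2)$.

An edge colored by $f$ carries the operator $f(\exp\operatorname{ad}x)$. We may compute in $\mathfrak{gl}_N$, since the center does not contribute. This operator multiplies the elementary matrix $E_{ij}$ by $f(t_{ij})$, where $t_{ij}=\exp(x_i-x_j)$. The weight of $\exp(\omega_\Delta)$ is therefore $\prod_{i<j}\Delta(t_{ij})^{-1}$.

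Up to a global sign, the weight of $\theta(f_1,f_2,f_3)$ is obtained by applying the three operators to
$$\sum_{i,j,k}\big(E_{ij}\otimes E_{jk}\otimes E_{ki}-E_{jk}\otimes E_{ij}\otimes E_{ki}\big)$$
and then evaluating $X\otimes Y\otimes Z\mapsto h\Tr([X,Y]Z)$. The result is
$$h\sum_{i,j,k\text{ not all equal}}\big(f_1(t_{ij})f_2(t_{jk})+f_1(t_{jk})f_2(t_{ij})\big)f_3(t_{ki}).$$
Each subset $\{i,j,k\}$ with two or three elements contributes twelve terms. They form the $G$-symmetrization of $f_1f_2f_3$, evaluated at $(t_{ij},t_{ji},1)$ for a subset $\{i,j\}$, and at $(t_{12},t_{23},t_{31})$ for $\{1,2,3\}$. Since $h\equiv q-1\bmod(q-1)^2$, the formulas follow.
\end{proof}

\section{A trace formula}

\subsection{Notations}

We take the coproduct of $U_h(\g)$ to be
$$E_i\mapsto E_i\otimes1+v^{H_i}\otimes E_i,\qquad F_i\mapsto F_i\otimes v^{-H_i}+1\otimes F_i .$$
For $\mu=\sum\mu_i\alpha_i$ we write $\hgt\mu=\sum\mu_i$. The following facts are standard \cite{CP,Ja}.

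The universal $R$-matrix is $\boR=\boR_{\mathrm{diag}}\sum_{\nu\ge0}\boR_\nu$. The factor $\boR_{\mathrm{diag}}$ acts on a pair of vectors of weights $\xi,\xi'$ by $v^{(\xi,\xi')}$. We have $\boR_0=1$, and $\boR_\nu\in U^-_{-\nu}\otimes U^+_\nu$ is divisible by $h^{\lceil\hgt\nu/2\rceil}$. The divisibility comes from the product formula, in which each pair of root vectors carries a factor $v-v^{-1}$, since the roots have height at most 2. The inverse of $\sum\boR_\nu$ has the same form. The quantum trace is computed with the element acting on weight $\xi$ by $v^{-(2\rho,\xi)}$, and the twist acts on $V_\Lambda$ by $v^{(\Lambda,\Lambda+2\rho)}$.

We now regard $\Lambda$ as a variable. Put $s_i=v^{(\Lambda,\alpha_i)}$ and $s^\mu=\prod s_i^{\mu_i}$, so that $t_i=qs_i^2$. Let $k=\Z[v^{\pm1},s_i^{\pm1}]\subset\Q[\Lambda][[h]]$. Let $A$ be the $k$-algebra $k[F]$ if $N=2$. If $N=3$, let it be generated by $F_1,F_2$ with the relations
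$$F_i^2F_j-(v+v^{-1})F_iF_jF_i+F_jF_i^2=0\qquad(i\ne j).$$
It is graded by $|F_i|=\alpha_i$. For $N=2$, let $\boB$ be the basis of powers of $F$. For $N=3$ we use the following basis, familiar from the theory of down-up algebras, which is symmetric in $F_1$ and $F_2$.

\begin{lem}\label{basis}
The elements $X=F_1F_2$ and $Y=F_2F_1$ commute. The set $\boB$ of all $X^aY^b$, $X^aY^bF_1^c$ and $X^aY^bF_2^c$, with $a,b\ge0$ and $c\ge1$, is a basis of $A$ and a homogeneous basis of $U_h^-$.
\end{lem}

\begin{proof}
Multiply the relation for $(i,j)=(1,2)$ on the right by $F_2$, and the other one on the left by $F_1$. Subtracting gives $XY=YX$. We also have
$$F_1Y=XF_1,\qquad F_1X=\big((v+v^{-1})X-Y\big)F_1,$$
and the symmetric identities. So the span of $\boB$ is stable under left multiplication by $F_1$ and $F_2$. Hence $\boB$ spans $A$, and also each graded piece of $U_h^-$. In degree $a\alpha_1+b\alpha_2$ it has $\min(a,b)+1$ elements, which is the rank of that piece by the Poincar\'e--Birkhoff--Witt theorem.
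\end{proof}

We can thus view $A$ as a lattice in the Verma module $W$ of highest weight $\Lambda$ over $\Q[\Lambda][[h]]$, with $1$ as highest weight vector. Give $A\otimes A$ the product
$$(a\otimes b)(a_1\otimes b_1)=v^{(|a|,|b_1|)}aa_1\otimes bb_1 .$$
The coproduct of $U_h(\g)$ gives an algebra map $\delta:A\to A\otimes A$ with $\delta(F_i)=F_i\otimes1+1\otimes F_i$. Writing $\delta(a)=\sum a'\otimes a''$ with homogeneous terms, the action of $A$ on $W\otimes W$ is
\begin{equation}\label{action}
a\cdot(x\otimes y)=\sum s^{-|a'|}v^{(|a'|,|y|)}\,a'x\otimes a''y .
\end{equation}

Let $c$ be the braiding of $W\otimes W$, that is $\boR$ followed by the flip, divided by $v^{(\Lambda,\Lambda)}$. The following description of it is close to the construction of $R$-matrices in \cite{GKa}.

\begin{lem}\label{braiding}
The $k$-linear maps
\begin{align*}
\Phi(a\otimes x)&=\sum s^{-|a'|}\,a'x\otimes a'',\\
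\Psi(a\otimes x)&=s^{-|x|}\sum s^{-|a'|}v^{(|a'|,|x|)}\,a'\otimes a''x
\end{align*}
are automorphisms of $A\otimes A$, and $c=\Psi\Phi^{-1}$. Thus $c$ is an automorphism of $A\otimes A$. It is the only $k$-linear map which commutes with the action \eqref{action} and sends $x\otimes1$ to $s^{-|x|}\,1\otimes x$.
\end{lem}

\begin{proof}
Both maps preserve the total degree. The element $\Phi(a\otimes x)$ is $x\otimes a$ plus terms whose second factor has smaller height. The element $\Psi(a\otimes x)$ is a unit times $a\otimes x$ plus terms whose first factor has smaller height. So both maps are invertible.

The braiding commutes with the action of $A$. Since the $E_i$ kill the highest weight vector, $c(x\otimes1)=s^{-|x|}\,1\otimes x$. Now $\Phi(a\otimes x)=a\cdot(x\otimes1)$ and $\Psi(a\otimes x)=s^{-|x|}a\cdot(1\otimes x)$. Any map with these two properties therefore satisfies $c\,\Phi=\Psi$.
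\end{proof}

\subsection{The formula}

Write $K$ as the closure of a braid $\beta$ with $n$ strands and exponent sum $w$. The number $p=w+n-1$ is even, because $\beta$ induces an $n$-cycle. Through $c$, the braid acts on $A^{\otimes n}$. Let $T_m\in k$ be the sum of its diagonal coefficients on the basis vectors $1\otimes x_2\otimes\dots\otimes x_n$, with $x_j\in\boB$, of total height $m$.

\begin{prop}\label{trace}
Each $T_m$ lies in $\Z[q^{\pm1},t_i^{\pm1}]$, and $T_m$ tends to $0$ in $\Z[[q-1,t_i-1]]$. We have
$$J_N=s^{-2p\rho}\sum_{m\ge0}q^mT_m .$$
In particular the series $J_2$ and $J_3$ have integer coefficients.
\end{prop}

\begin{proof}
\mbox{\bf Parity in the $s_i$.}
Let $\eta$ be a character of the root lattice with values $\pm1$. We let it act on $A$ through the grading. The substitution $s^\mu\mapsto\eta(\mu)s^\mu$ changes $\Phi$ into $(1\otimes\eta)\Phi(\eta\otimes1)$, and likewise for $\Psi$. So it conjugates $c$ by $1\otimes\eta$. As $c$ commutes with $\eta\otimes\eta$, the substitution conjugates the action of $\beta$ by the diagonal map $1\otimes\eta\otimes1\otimes\eta\otimes\cdots$. Hence $T_m$ is even in each $s_i$.

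\mbox{\bf Parity in $v$.}
For $N=2$, all the exponents of $v$ in $\delta$, $\Phi$ and $\Psi$ are even. For $N=3$, put $\gamma(\mu,\nu)=(-1)^{\mu_1\nu_2}$, so that $\gamma(\mu,\nu)\gamma(\nu,\mu)=(-1)^{(\mu,\nu)}$. Define an additive involution $\iota$ of $A$ which sends $v$ to $-v$, fixes the $s_i$ and the $F_i$, and satisfies
$$\iota(ab)=\gamma(|a|,|b|)\,\iota(a)\iota(b).$$
It is well defined because it fixes the two defining relations. Put
$$\iota_n(x_1\otimes\dots\otimes x_n)=\prod_{i<j}\gamma(|x_j|,|x_i|)\ \iota x_1\otimes\dots\otimes\iota x_n .$$
From $F_i\cdot(x\otimes y)=s_i^{-1}v^{(\alpha_i,|y|)}F_ix\otimes y+x\otimes F_iy$ we get
$$\iota_2(F_i\cdot z)=\gamma(\alpha_i,|z|)\,F_i\cdot\iota_2(z).$$
Thus $\iota_2c\,\iota_2$ has the two properties of lemma \ref{braiding}, and it equals $c$. It follows that $\iota_n$ commutes with $\beta$. Since $\iota_n$ multiplies each basis vector by a sign, the diagonal coefficients of $\beta$ are even in $v$. We have shown that $T_m\in\Z[q^{\pm1},s_i^{\pm2}]=\Z[q^{\pm1},t_i^{\pm1}]$. The monomial $s^{-2p\rho}$ also lies in this ring, as $p$ is even.

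\mbox{\bf Convergence.}
Expand $T_m$ as a sum over the colorings by $\boB$ of the arcs of the long knot obtained by closing all strands but the first. The first and last arcs have color $1$. At each crossing some degree $\nu$ passes from one strand to the other, and the matrix coefficient is divisible by $h^{\lceil\hgt\nu/2\rceil}$. Following the long knot, we see that the height of any arc is at most the sum of $\hgt\nu$ over all crossings. In a coloring contributing to $T_m$, some arc has height at least $m/n$. So $T_m$ is divisible by $h^{\lceil m/2n\rceil}$ in $\Q[\Lambda][[h]]$.

Now $h$ and the $h(\Lambda+\rho,\alpha_i)$ are formal coordinates at $q=t_i=1$. Therefore the Taylor series of $T_m$ at this point vanishes to order at least $m/2n$.

\mbox{\bf Identification.}
Specialize $\Lambda$ to a dominant weight, and let $W'$ be the kernel of $W\to V_\Lambda$. We may compute $T_m$ in a homogeneous basis of $W$ which contains $1$ and a basis of $W'$. The $R$-matrix acts on each strand by elements of $U_h(\g)$. So if an arc is colored in $W'$, all the following arcs are too. This is impossible, since the last arc has color $1$. Hence $T_m$ may be computed in $V_\Lambda$.

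The partial quantum trace of the braid on $V_\Lambda^{\otimes n}$, corrected for the framing, is $J_N(\Lambda)$ times the identity. Its coefficient on the highest weight vector is
$$v^{-w(\Lambda,\Lambda+2\rho)}\,v^{w(\Lambda,\Lambda)}\,v^{-(n-1)(2\rho,\Lambda)}\sum_m v^{2m}T_m=s^{-2p\rho}\sum_mq^mT_m .$$
The uniqueness in proposition \ref{expansion} ends the proof.
\end{proof}

\subsection{Two specializations}

Since $J_2$ has integer coefficients, we can put $q=-1$ in it and obtain an element of $\Z_2[[t-1]]$, where $\Z_2$ denotes the 2-adic integers. The next formula is the first case of Willetts' theorem \cite{Wi} on the values of this series at roots of unity. We prove it in our normalization.

\begin{prop}\label{minusone}
We have $J_2(-1,t)=\Delta(-t)/\Delta(t^2)$ in $\Z_2[[t-1]]$.
\end{prop}

\begin{proof}
Write $s=s_1$, so that $s^{-2p\rho}=s^{-p}$. With Gaussian binomial coefficients,
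\begin{align*}
\Phi(F^a\otimes F^b)&=\sum_j\binom aj_{\!q}s^{-j}\,F^{j+b}\otimes F^{a-j},\\
\Psi(F^a\otimes F^b)&=\sum_j\binom aj_{\!q}s^{-j-b}q^{jb}\,F^j\otimes F^{a-j+b}.
\end{align*}
In height one, $c$ is the Burau matrix $\left(\begin{smallmatrix}0&s^{-1}\\ s^{-1}&1-s^{-2}\end{smallmatrix}\right)$, whose determinant is $-s^{-2}$. Let $B(s)$ be the matrix of $\beta$ in height one, and let $B'(s)$ be obtained by deleting its first row and column.

At $q=1$, the maps $\Phi$ and $\Psi$ are linear substitutions in a polynomial ring. So $\beta$ acts by the symmetric powers of $B(s)$, and
$$\sum_mT_m|_{q=1}\,y^m=\det(1-yB'(s))^{-1}.$$
Comparing propositions \ref{trace} and \ref{expansion} at $q=1$, where $t=s^2$, we recover the classical identity of Laurent polynomials
\begin{equation}\label{burau}
\Delta(s^2)=s^p\det(1-B'(s)).
\end{equation}

Now take $q=-1$. For $d,d'\in\{0,1\}$ we have $\binom{2a+d}{2j+d'}_{-1}=\binom aj\binom d{d'}$. It follows that $\Phi$ and $\Psi$ do not increase the number of odd exponents, and so the same holds for $c^{\pm1}$. The diagonal coefficients of $\beta$ can thus be computed on the graded module associated with this filtration.

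Identify $F^{2a+d}$ with $F^a\otimes\xi^d$, where $\xi^2=0$. On the graded module, each of $\Phi$ and $\Psi$ is a tensor product of two maps. The first is the same map with parameters $(1,s^2)$ in place of $(q,s)$. The second is given by the formulas above with $q=-1$ and $\xi$ in place of $F$. The second factor of $c$ is then $1$ in degree $0$, the Burau matrix in degree $1$, and $-s^{-2}$ on $\xi\otimes\xi$. So $\beta$ acts by the tensor product of the symmetric powers of $B(s^2)$ and the exterior powers of $B(s)$. This gives
$$\det\big(1-y^2B'(s^2)\big)\sum_mT_m|_{q=-1}\,y^m=\det\big(1+yB'(s)\big).$$

Both determinants are even in $s$, and now $s^2=-t$. Since $T_m|_{q=-1}$ tends to $0$ in $\Z_2[[t-1]]$, we may put $y=-1$. By \eqref{burau} and proposition \ref{trace}, we obtain $\Delta(s^4)J_2(-1,t)=\Delta(s^2)$.
\end{proof}

The second specialization is a form, for $\fsl_3$, of the congruence between Homfly and Kauffman satellite invariants due to Rudolph and to Morton and Ryder \cite{MR}. Their proof is skein theoretic. Here it follows from a fixed point argument.

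\begin{prop}\label{folding}
We have $J_3(q,t,t)\equiv J_2(q^4,t^4)\pmod 2$.
\end{prop}

\begin{proof}
Take $N=3$, put $s_1=s_2=s$, and reduce the coefficients modulo 2. The automorphism $\pi$ of $A$ exchanging $F_1$ and $F_2$ permutes the basis $\boB$. Its fixed basis vectors are the $(XY)^a$, of degree $2a\rho$ and height $4a$.

Let $\varphi$ be a linear map between tensor powers of $A$ which preserves the height and commutes with $\pi$. Denote by $\varphi^\pi$ its submatrix indexed by the fixed basis vectors. In characteristic 2, the contributions of two basis vectors exchanged by $\pi$ cancel. Therefore $(\varphi\psi)^\pi=\varphi^\pi\psi^\pi$, and the sum of the diagonal coefficients of $\varphi$ on a finite $\pi$-stable set of basis vectors can be computed from $\varphi^\pi$. It is also clear that $(\varphi\otimes\psi)^\pi=\varphi^\pi\otimes\psi^\pi$.

We apply this to the product of $A$, to $\delta$, to the permutations of factors, and to the diagonal maps $s^{-|x|}$ and $v^{(|x|,|y|)}$. On fixed vectors, the product is that of the polynomial ring in $XY$. The diagonal maps become $s^{-4a}$ and $v^{8ab}$, since $(2\rho,2\rho)=8$. The map $\delta^\pi$ is multiplicative for the corresponding twisted product, and for degree reasons
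$$\delta^\pi(XY)=XY\otimes1+1\otimes XY .$$
These are exactly the structure maps for $N=2$, with $(F,v,s)$ replaced by $(XY,v^4,s^4)$.

The maps $\Phi$ and $\Psi$ are built from these maps by composition and tensor product. Hence $c^\pi=\Psi^\pi(\Phi^\pi)^{-1}$ is the braiding for $N=2$ with parameters $(v^4,s^4)$. So, modulo 2, $T_m$ vanishes unless $4$ divides $m$, and $T_{4m}$ is the $\fsl_2$ term $T_m$ with these parameters. The factors $q^{4m}$ and $s^{-2p\rho}=s^{-4p}$ in proposition \ref{trace} correspond in the same way, and $t=qs^2$ becomes $t^4$.
\end{proof}

\section{Integrality}

\subsection{The class of $z_2$ modulo integer diagrams}

\begin{prop}\label{parity}
For every knot in an integer homology sphere, $\Theta=\Theta(M,K)$ has integer coefficients and
$$\Theta(t,t^{-1},1)\equiv e(t^2),\qquad\Theta(t,t,t^{-2})\equiv e(t^4)\pmod 2 .$$
\end{prop}

\begin{proof}
The replacement of lemma \ref{sphere} changes $\Theta$ by $6\lambda(M)\Delta(t_1)\Delta(t_2)\Delta(t_3)$. So we may assume $M=S^3$.

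A Laurent polynomial over $\Q$ has integer coefficients if its Taylor series at $1$ does. Likewise, congruences between Laurent polynomials can be checked on Taylor series. Note also that each $\Delta(t_i)$ is invertible in $\Z[[t_1-1,t_2-1]]$.

By proposition \ref{trace}, the coefficients of $q-1$ in proposition \ref{expansion} are integer series. From $J_2$ we get $\vartheta(t,t^{-1},1)\in\Z[[t-1]]$. From $J_3$ we then get $\vartheta\in\Z[[t_1-1,t_2-1]]$. Hence $\Theta\in R$.

Next put $q-1=-2$ in $J_2$. Propositions \ref{expansion} and \ref{minusone} give
$$\frac{\Delta(-t)}{\Delta(t^2)}\equiv\frac1{\Delta(t)}+2\,\frac{\Theta(t,t^{-1},1)}{\Delta(t)^3}\pmod 4 .$$
The difference of the first two fractions is $2e(t^2)/\big(\Delta(t)\Delta(t^2)\big)$, and $\Delta(t^2)\equiv\Delta(t)^2\pmod2$. This proves the first congruence.

Finally, $q^4-1\equiv(q-1)^4\pmod2$. By proposition \ref{folding}, the coefficient of $q-1$ in $J_3(q,t,t)$ is therefore even. That is,
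$$\vartheta(t,t,t^{-2})+2\vartheta(t,t^{-1},1)+\vartheta(t^{-2},t^2,1)\equiv0\pmod2 .$$
Multiplying by $\Delta(t)^2\Delta(t^2)\equiv\Delta(t^2)^2$, we find $\Theta(t,t,t^{-2})\equiv\Theta(t^2,t^{-2},1)\equiv e(t^4)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Put $x=\frac{\lambda(M)}2\theta_0+\varepsilon_\Delta$, and write $O(\cdot)$ for the sum of the $G$-orbit of a monomial. Then
$$\Theta_x=6\lambda(M)\Delta(t_1)\Delta(t_2)\Delta(t_3)+\sum_{n\ge1}e_n\big(O(t_1^nt_2^{-n})+O(t_1^{2n})\big)\in R^G .$$
The coefficient $e_0$ is even, because $e_0\equiv e(1)=\frac12(\Delta(-1)-1)\pmod 2$ and $\Delta(-1)\equiv\Delta(1)\pmod4$. By lemma \ref{walls}, $\Theta_x$ satisfies the two congruences of proposition \ref{parity}. Moreover
$$\Theta_x(1,1,1)\equiv6\lambda(M)=\Theta(M,K)(1,1,1)\pmod{12}.$$
The last assertion of lemma \ref{walls}, applied to $\Theta(M,K)-\Theta_x$, shows that $z_2(M,K)-x\in\boI_2^\Delta$.
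\end{proof}

\subsection{Realization}

\begin{lem}\label{realize}
For all $\Delta$ and all integers $a,b,c$, there is a knot in $S^3$ with Alexander polynomial $\Delta^{12}$ and 2-loop part $\sg a,b,c\sd-\theta_0$.
\end{lem}

\begin{proof}
By Levine's construction \cite{Le}, a solid torus contains a null-homologous framed knot whose equivariant self-linking number is $\Delta$. Identify the exterior of the unknot with $S^1\times D^2$. Choose three disjoint discs $D_i\subset D^2$, and put a copy $C_i$ of this knot in $S^1\times D_i$. The equivariant linking matrix of the $C_i$ is $\Delta$ times the identity. So surgery on them gives a knot $K_0$ in an integer homology sphere $M_0$, with Alexander polynomial $\Delta^3$.

Let $x_i$ and $y_i$ be two parallel meridians of $C_i$. After the surgery, the equivariant linking number of $x_i$ with $y_i$ is $\pm1/\Delta$ up to a power of $t$. Meridians with different indices have equivariant linking number $0$.

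Let $\Gamma$ and $\Gamma'$ be disjoint $Y$-graphs with leaves $x_1,x_2,x_3$ and $y_1,y_2,y_3$. They are null. Only the pairing of each $x_i$ with $y_i$ contributes to their complete contraction. By winding the edges of $\Gamma$ around $K_0$, we can make this contraction equal to $\pm\sg a,b,c\sd$.

Apply lemma \ref{sphere} to the four pairs obtained from $(M_0,K_0)$ by surgery on $\emptyset$, $\Gamma$, $\Gamma'$ and $\Gamma\cup\Gamma'$. Take the connected sum of the four resulting knots, with the second and the third replaced by their mirror images. Its Alexander polynomial is $\Delta^{12}$. By (Z2) and (Z3), its 2-loop part is $\pm\sg a,b,c\sd$ plus a multiple of $\theta_0$. This 2-loop part vanishes at $t=1$, so it is $\pm(\sg a,b,c\sd-\theta_0)$. A mirror image corrects the sign if necessary.
\end{proof}

\begin{proof}[Proof of theorem \ref{converse}]
Choose a knot $K_1\subset S^3$ with Alexander polynomial $\Delta$ \cite{Le}. By theorem \ref{main}, the element
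$$y=x-\tfrac{\lambda(M)}2\theta_0-z_2(S^3,K_1)$$
lies in $\boI_2^\Delta$, and it vanishes at $t=1$. It is therefore an integer combination of the elements $\sg a,b,c\sd-\theta_0$. By lemma \ref{realize} and (Z2), it is the 2-loop part of a knot $K_2\subset S^3$ whose Alexander polynomial is a power of $\Delta$. The knot $K_1\#K_2$, placed in a ball of $M$, has 2-loop part $x$.
\end{proof}

\section{Remarks and applications}

Theorem \ref{main} answers the question raised in \cite[section 5]{Ma}: the class of $z_2$ modulo $\frac12\boI_2^\Delta$ is always zero. It also sharpens the result of that paper on $S$-equivalence, under a weaker hypothesis. If $(M,K)$ and $(M',K')$ merely have the same Alexander polynomial, then
$$z_2(M,K)-z_2(M',K')\equiv\tfrac12\big(\lambda(M)-\lambda(M')\big)\theta_0\pmod{\boI_2^\Delta}.$$
In particular, modulo integer diagrams, surgery on a null clasper is detected only through the Rochlin invariant.

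Let $\Sigma^r$ be the $r$-fold cyclic covering of $M$ branched along $K$. Let $\sigma_r$ be the sum of the signatures of $K$ at the $r$-th roots of unity. When $\Sigma^r$ is a rational homology sphere, the formula of Garoufalidis and Kricker \cite{GK2} reads, in our normalization,
\begin{equation}\label{lift}
\lambda(\Sigma^r)=\frac{\sigma_r}8+\frac1{6r}\sum_{\omega_i^r=1,\ \omega_1\omega_2\omega_3=1}\vartheta(M,K)(\omega_1,\omega_2,\omega_3).
\end{equation}

\begin{prop}
Suppose that $\Sigma^r$ is an integer homology sphere. Then
$$\kappa_r=\frac1{8r}\sum_{\zeta^{2r}=1}\zeta^r\,\frac{\Delta(\zeta)\Delta(-\zeta)}{\Delta(\zeta^2)}$$
is an integer, which is zero for odd $r$, and
$$\lambda(\Sigma^r)\equiv\frac{\sigma_r}8+r\big(\lambda(M)+\kappa_r\big)\pmod{2r}.$$
In particular $\lambda(\Sigma^r)\equiv\sigma_r/8\pmod r$.
\end{prop}

\begin{proof}
Multiplication by $\Delta$ on $\Z[t]/(t^r-1)$ has determinant $\pm|H_1(\Sigma^r)|=\pm1$. By the Cayley--Hamilton theorem, its inverse is an integer polynomial in $\Delta$. So there is a symmetric $P\in\Z[t^{\pm1}]$ with $P\Delta\equiv1\bmod(t^r-1)$.

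Put $f=\Theta(M,K)P(t_1)P(t_2)P(t_3)\in R^G$. Let $S$ be the sum of the coefficients of $f$ on the monomials which are $r$-th powers. Formula \eqref{lift} becomes $\lambda(\Sigma^r)-\sigma_r/8=rS/6$. With the notation of lemma \ref{walls}, counting orbits gives
$$S\equiv b_0+6\sum_{n\ge1,\ r|n}(b_n+b_n')\pmod{12}.$$

Write $e(u)P(u)=\sum g_nu^n$. By proposition \ref{parity},
$$f(t,t^{-1},1)\equiv(eP)(t^2),\qquad f(t,t,t^{-2})\equiv(eP)(t^4)\pmod 2 .$$
Thus $b_n\equiv b'_{2n}\equiv g_n\pmod 2$ for $n\ge 1$, and $b'_n$ is even for odd $n$. Since $f(1,1,1)=6\lambda(M)$, lemma \ref{walls} gives $b_0\equiv6\lambda(M)\pmod{12}$. Therefore $S/6$ is an integer and
$$\frac S6\equiv\lambda(M)+\sum_{n\ge1,\ r|2n,\ r\nmid n}g_n\pmod2 .$$

It remains to see that the last sum is $\kappa_r$. For odd $r$ the sum is empty, and $\kappa_r=0$ by the symmetry $\zeta\mapsto-\zeta$. For even $r$, since $g_{-n}=g_n$, the sum equals
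$$\frac12\sum_{n\equiv r/2\bmod r}g_n=\frac1{2r}\sum_{\omega^r=1}\omega^{r/2}\frac{e(\omega)}{\Delta(\omega)}
=\frac1{8r}\sum_{\zeta^{2r}=1}\zeta^r\Big(\frac{\Delta(\zeta)\Delta(-\zeta)}{\Delta(\zeta^2)}-1\Big)=\kappa_r .\qedhere$$
\end{proof}

For instance, a knot in $S^3$ with determinant 1 satisfies
$$\lambda(\Sigma^2)\equiv\frac{\sigma_2}8+\frac{1-\Delta(i)^2}4\pmod4 .$$

The congruences also constrain the Conway polynomial $\nabla$ of an amphicheiral knot.

\begin{cor}
If $K\subset S^3$ is amphicheiral, then $\nabla(z)\nabla(iz)\equiv\nabla(z^2)\pmod4$.
\end{cor}

\begin{proof}
The series $\vartheta(t,t^{-1},1)$ changes sign under mirror image. It is determined by $J_2$, so it does not depend on the orientation of $K$. Hence it vanishes, and proposition \ref{parity} gives $\Delta(t)\Delta(-t)\equiv\Delta(t^2)\pmod4$. With $z^2=t-2+t^{-1}$, replacing $t$ by $-t$ or by $t^2$ replaces $z^2$ by $-z^2$ or by $z^4$ modulo 4.
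\end{proof}

It follows that $\nabla(z)\nabla(iz)\nabla(z^2)$ is a square modulo 4, which is the statement conjectured by Conant in \cite{Co}. This corollary uses only the $\fsl_2$ part of the argument, and we claim no priority for it.

When $\Delta\ne1$, theorem \ref{converse} allows the Alexander polynomial to be replaced by a power. We have not determined what happens without this freedom.

\begin{quest}
For a given $\Delta\neq1$, or a given Blanchfield form, which elements of $\frac{\lambda(M)}2\theta_0+\varepsilon_\Delta+\boI_2^\Delta$ are 2-loop parts of knots in $M$?
\end{quest}

\begin{thebibliography}{GKa}

\bibitem[BV]{BV} D. Bar-Natan and R. van der Veen, \emph{A fast, strong, topologically meaningful, and fun knot invariant}, arXiv:2509.18456.

\bibitem[BG]{BG} A. Beliakova and E. Gorsky, \emph{Cyclotomic expansions for $\mathfrak{gl}_N$ link invariants via interpolation Macdonald polynomials}, Selecta Math. 30 (2024).

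\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem[Co]{Co} J. Conant, \emph{Chirality and the Conway polynomial}, Topology Proc. 30 (2006).

\bibitem[FZ]{FZ} H. Fang and T. Zhou, \emph{Nonsymmetric Newton interpolation and relative Habiro lifts of type-$A$ knot invariants}, arXiv:2611.35491.

\bibitem[GKa]{GKa} S. Garoufalidis and R. Kashaev, \emph{Multivariable knot polynomials from braided Hopf algebras with automorphisms}, arXiv:2311.11528.

\bibitem[GK1]{GK1} S. Garoufalidis and A. Kricker, \emph{A rational noncommutative invariant of boundary links}, Geom. Topol. 8 (2004), arXiv:math/0105028.

\bibitem[GK2]{GK2} S. Garoufalidis and A. Kricker, \emph{Finite type invariants of cyclic branched covers}, Topology 43 (2004), arXiv:math/0107220.

\bibitem[GR]{GR} S. Garoufalidis and L. Rozansky, \emph{The loop expansion of the Kontsevich integral, the null-move and $S$-equivalence}, Topology 43 (2004), arXiv:math/0003187.

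\bibitem[GT]{GT} S. Garoufalidis and P. Teichner, \emph{On knots with trivial Alexander polynomial}, J. Differential Geom. 67 (2004), arXiv:math/0206023.

\bibitem[Ha]{Ha} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000), 1--83.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on quantum groups}, American Mathematical Society, 1996.

\bibitem[LM]{LM} T. T. Q. Le and J. Murakami, \emph{The universal Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math. 102 (1996), 41--64.

\bibitem[Le]{Le} J. Levine, \emph{A characterization of knot polynomials}, Topology 4 (1965), 135--141.

\bibitem[Ma]{Ma} J. March\'e, \emph{Surgery on a single clasper and the 2-loop part of the Kontsevich integral}, arXiv:math/0410272.

\bibitem[MM]{MM} G. Massuyeau and J.-B. Meilhan, \emph{Equivalence relations for homology cylinders and the core of the Casson invariant}, Trans. Amer. Math. Soc. 365 (2013), arXiv:1104.2763.

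\bibitem[MR]{MR} H. R. Morton and N. D. A. Ryder, \emph{Relations between Kauffman and Homfly satellite invariants}, Math. Proc. Cambridge Philos. Soc. 149 (2010), arXiv:0902.1339.

\bibitem[Oh1]{Oh1} T. Ohtsuki, \emph{A cabling formula for the 2-loop polynomial of knots}, Publ. RIMS 40 (2004), 949--971.

\bibitem[Oh2]{Oh2} T. Ohtsuki, \emph{On the 2-loop polynomial of knots}, Geom. Topol. 11 (2007), 1357--1475.

\bibitem[Ro1]{Ro1} L. Rozansky, \emph{The universal $R$-matrix, Burau representation, and the Melvin--Morton expansion of the colored Jones polynomial}, Adv. Math. 134 (1998), 1--31.

\bibitem[Ro2]{Ro2} L. Rozansky, \emph{A rationality conjecture about Kontsevich integral of knots and its implications to the structure of the colored Jones polynomial}, arXiv:math/0106097.

\bibitem[Wi]{Wi} S. Willetts, \emph{A unification of the ADO and colored Jones polynomials of a knot}, Quantum Topol. 13 (2022).

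\end{thebibliography}

\end{document}
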